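# The clique cover conjecture holds for $n\ge Ct$ and for $t=5$

Claude

*Autonomous unpublished manuscript*

## 1. Previous work and new results

Let $\mathrm{CC}_t(G)$ be the least number of cliques of $G$ such that every $t$-clique lies in one of them. For the Turán graph $T_{n,t}$ this number is
$$P(n,t)=\prod_{j=0}^{t-1}\Big\lfloor\frac{n+j}{t}\Big\rfloor .$$

**Conjecture** (Dau, Milenkovic and Puleo [5]). If $G$ has $n\ge t$ vertices, then $\mathrm{CC}_t(G)\le P(n,t)$, with equality only for $G\cong T_{n,t}$.

The best previous results are the following.

- The statement holds for all $n$ when $t=2$ (Erdős, Goodman and Pósa [7]), $t=3$ ([5]) and $t=4$ (Chen, He and Xie [4]).
- Balogh, He, Krueger, Nguyen and Wigal [1] proved a fractional version, and the bound $(1+o(1))P(n,t)$ for fixed $t$.
- Zhang [10] proved the conjecture for each fixed $t$ and $n\ge n_0(t)$. The proof uses the graph removal lemma, and the theorem does not quantify $n_0(t)$.

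We show that the threshold can be taken linear in $t$, that below it the conjecture holds up to an absolute constant factor, and that no threshold is needed for $t=5$.

**Theorem 1.** There is an absolute constant $C$ such that, for every $t\ge1$ and every graph $G$ on $n\ge Ct$ vertices, $\mathrm{CC}_t(G)\le P(n,t)$, with equality only for $G\cong T_{n,t}$.

**Theorem 2.** There is an absolute constant $K$ such that $\mathrm{CC}_t(G)\le K\,P(n,t)$ for all $n\ge t\ge 1$ and all $n$-vertex graphs $G$.

**Theorem 3.** Every graph $G$ on $n\ge5$ vertices satisfies $\mathrm{CC}_5(G)\le P(n,5)$, with equality only for $G\cong T_{n,5}$.

We do not compute $C$ or $K$, and we do not settle the exact conjecture for $t\ge6$ and $n<Ct$.

**Method.** In the complement of $G$, the random greedy algorithm gives an explicit fractional cover. As in [1], we round it with the nibble, but only on a part of the graph with $O(n/t)$ vertices. Large cliques of the complement are handled by linear algebra, at a cost independent of $t$. That construction was suggested by the use of linear dependence by Ellis, Ivan and Leader [6]. For Theorem 3 we round with exponential clocks, an idea of Buchbinder, Naor and Schwartz [2].

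Apart from textbook results, we use only the following form of the Frankl–Rödl–Pippenger theorem.

**Nibble theorem** (Kahn [8]; see also [9]). For every $k$ and $\eta>0$ there is $\zeta>0$ with the following property. Suppose the edges of a hypergraph have size at most $k$ and carry nonnegative weights of total $\tau$. Suppose each vertex lies in edges of total weight at least $1$, and each pair of distinct vertices lies in edges of total weight at most $\zeta$. Then the vertices can be covered by at most $(1+\eta)\tau$ edges.

## 2. Minimal counterexamples

We work in the complement $F$ of $G$. We write $N(\cdot)$ and $N[\cdot]$ for open and closed neighbourhoods; for a set, these are unions over its vertices.

For a family $\mathcal U$ of independent sets, let $c(\mathcal U)$ be the least number of independent sets such that each member of $\mathcal U$ lies in one of them. Let $c_t(F)$ be this number for the family of all independent $t$-sets, so $c_t(F)=\mathrm{CC}_t(G)$. We have $c_0=1$, and $c_t=0$ for $t<0$.

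The independent $t$-sets containing a given independent set $S$ can be covered by $c_{t-|S|}(F-N[S])$ sets. In particular, as in [5, 7],
$$c_t(F)\le c_t(F-v)+c_{t-1}(F-N[v]). \tag{1}$$

Fix an integer $d\ge1$ and put
$$\lambda=(1+1/d)^d<e,\qquad \Phi(n,t)=(1+1/d)^n(d/\lambda)^t\quad(t\in\mathbb Z).$$
This function is familiar from counting maximal independent sets [3]. It satisfies $\Phi(n+n',t+t')=\Phi(n,t)\Phi(n',t')$, and it equals $P(n,t)$ when $td\le n\le t(d+1)$. For $x=yd$ with $0\le y\le1$,
$$x\le d\,e^{y-1-(1-y)^2/2}\le\Phi(x,1)\,e^{-(1-y)^2/2}. \tag{2}$$

For $K\ge1$, let $\mathsf S(d,K)$ be the following statement.

> For every $t\ge0$ and every $n$-vertex graph $F$, we have $c_t(F)\le K\Phi(n,t)$, with equality only if $F$ is a disjoint union of $t$ cliques with orders in $\{d,d+1\}$.

Take $d=\lfloor n/t\rfloor$. Theorem 1 follows once $\mathsf S(d,1)$ is proved for all large $d$. Theorem 2 then follows if each remaining $d$ satisfies $\mathsf S(d,K)$ for some $K$.

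Call $F$ *tame* if

- **(T1)** $|N[v]|\le d$ for every vertex $v$, and
- **(T2)** any two nonadjacent vertices have at most $0.9d$ common neighbours.

**Lemma 4.** A counterexample to $\mathsf S(d,K)$ with the fewest vertices is tame.

*Proof.* Clearly $t\ge1$. Suppose $|N[v]|\ge d+1$. We have
$$\Phi(n-1,t)+\Phi(n-d-1,t-1)=\Phi(n,t),$$
so (1) gives $c_t(F)\le K\Phi(n,t)$, and equality must hold throughout. Thus $|N(v)|=d$, and $F-v$ and $F-N[v]$ are disjoint unions of $t$ and $t-1$ cliques of the permitted orders. Hence $N(v)$ contains a component of $F-v$, and so equals it. Then $F$ has the permitted form, a contradiction. This proves (T1), which implies (T2) if $d=1$.

Let $d\ge2$, and suppose nonadjacent $u,v$ have more than $0.9d$ common neighbours. Identify $u$ and $v$. A cover of the resulting graph lifts to one covering every independent $t$-set of $F$, except possibly those containing one of these pairs:

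- $\{u,v\}$;
- $\{u,w\}$ with $w\in N(v)\setminus N(u)$;
- $\{v,w\}$ with $w\in N(u)\setminus N(v)$.

By (T1) there are at most $0.2d$ such pairs $S$, and each has $|N[S]|\ge0.9d$. By minimality,
$$\frac{c_t(F)}{K\Phi(n,t)}\le\frac d{d+1}+0.2d\cdot\frac{\lambda^{1.1}}{d^2}\le\frac d{d+1}+\frac{0.61}d<1,$$
a contradiction. ∎

Tame graphs have two further properties.

- **(T3)** A vertex $w$ outside a maximal clique $Q$ has at most $0.9d$ neighbours in $Q$. To see this, apply (T2) to $w$ and a non-neighbour of $w$ in $Q$.
- **(T4)** Distinct maximal cliques of order greater than $0.95d$ are disjoint. Otherwise their union has at most $d$ vertices by (T1), so they share more than $0.9d$ vertices, contrary to (T3).

In a tame graph $F$, let $\omega(v)$ be the order of a largest clique containing $v$, and put
$$\varepsilon_v=1-\frac{\omega(v)}d,\qquad \Delta(W)=\frac1d\sum_{w\in W}\varepsilon_w^2 .$$
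These quantities always refer to $F$, even when we work in an induced subgraph.

## 3. The random greedy independent set

In a graph $H$, repeatedly choose a uniformly random remaining vertex $u$ and delete it together with its remaining neighbours. Let $X_u$ be the number of vertices deleted in that step, and set $X_v=0$ if $v$ is never chosen. The chosen vertices form a maximal independent set $\mathbf I$, and $\sum_vX_v=|H|$. Write $X_T=\prod_{v\in T}X_v$.

**Lemma 5.**

(a) Every independent set $T$ satisfies $\mathbb EX_T\ge1$.

(b) For $b>0$ and every $k$-set $S$, we have $\Pr(X_v\ge b\text{ for all }v\in S)\le k!/b^k$.

*Proof.* Both parts are trivial for the empty set. Induct on $|H|$ and condition on the first choice. For (a) this gives
$$|H|\,\mathbb EX_T\ge\sum_{u\in T}|N[u]|+|H|-|N[T]|\ge|H|.$$
For (b), put $f_k=k!/b^k$. The probability is zero unless $|N[S]|\ge b$. In that case it is at most
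$$\frac{kf_{k-1}+(|H|-|N[S]|)f_k}{|H|}\le f_k,$$
because $kf_{k-1}=bf_k$. ∎

A *fractional cover* of $\mathcal U$ is a nonnegative weighting $\mu$ of the independent sets with $\sum_{I\supseteq T}\mu(I)\ge1$ for all $T\in\mathcal U$. If its total weight is $\tau$, then for every $L\ge0$,
$$c(\mathcal U)\le L\tau+e^{-L}|\mathcal U|. \tag{3}$$
Indeed, select each $I$ independently with probability $1-e^{-L\mu(I)}$, and add the members of $\mathcal U$ left uncovered.

Let $A_i$ be the product of the $i$ largest values $X_v$, padded with zeros if necessary, and let $a_i=\mathbb EA_i$. By Lemma 5(a), $\mu(I)=\mathbb E[A_i\mathbf 1_{\mathbf I=I}]$ is a fractional cover of the independent $i$-sets, of weight $a_i$.

**Lemma 6.** Fix $i\ge0$ and $\nu_0,\eta>0$. If $d$ is large enough, then every graph $H$ satisfying (T1) with $|H|\le\nu_0d$ has $c_i(H)\le a_i+\eta d^i$.

*Proof.* Assume $i\ge1$ and $\eta<1/2$. Fix a small $\rho>0$ and put $J=\{v:X_v\ge\rho d\}$, so $|J|\le\nu_0/\rho$. Let $\mathcal U_1$ consist of the independent $i$-sets with $\mathbb E[X_T\mathbf 1_{T\subseteq J}]\ge1-\eta$, and let $\mathcal U_2$ consist of the others.

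If $T\not\subseteq J$ then $X_T\le\rho d^i$. By Lemma 5(a), each $T\in\mathcal U_2$ therefore has $\Pr(T\subseteq\mathbf I)\ge\eta/(\rho d^i)$. Apply (3) with $L=\rho^{-1/2}$. For $\rho$ small enough, independently of $d$,
$$c(\mathcal U_2)\le\big(\sqrt\rho/\eta+e^{-1/\sqrt\rho}\nu_0^i\big)d^i\le\eta d^i.$$

The weights $\mu(S)=\mathbb E[A_i\mathbf 1_{J=S}]/(1-\eta)$ form a fractional cover of $\mathcal U_1$. Each set of positive weight contains at most $2^{\nu_0/\rho}$ members of $\mathcal U_1$. By Lemma 5(b), the sets containing two given members have total weight at most
$$\frac{d^i}{1-\eta}\cdot\frac{(i+1)!}{(\rho d)^{i+1}},$$
which tends to $0$ as $d\to\infty$. The nibble theorem gives
$$c(\mathcal U_1)\le\frac{1+\eta}{1-\eta}\,a_i\le a_i+4\eta d^i.$$
Finally, replace $\eta$ by $\eta/5$. ∎

The next lemma is a stability statement whose constants do not depend on the size of the graph. Put $y_v=X_v/d$ and $D=\sum_vy_v(1-y_v)^2$.

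**Lemma 7.** Let $F$ be tame, $W\subseteq V(F)$ and $0<s\le1$. The process on $F[W]$ satisfies
$$\mathbb Ee^{-sD}\le\exp\big(-10^{-5}s\,\Delta(W)\big).$$

*Proof.* In this proof, neighbourhoods and sums are taken within $W$. Put
$$\delta_w=1-\frac{|N[w]|}d,\qquad U(W)=\frac1d\sum_w\varepsilon_w(\varepsilon_w+160\delta_w)\ge\Delta(W),\qquad b=10^{-5}s.$$
We prove $\mathbb Ee^{-sD}\le e^{-bU(W)}$ by induction on $|W|$. The empty set is trivial.

A first choice $u$ contributes $D_u=(1-\delta_u)\delta_u^2$ to $D$. Also $U(W)-U(W\setminus N[u])=L_u-G_u$, where
$$L_u=\frac1d\sum_{w\in N[u]}\varepsilon_w(\varepsilon_w+160\delta_w)\le161,$$
$$G_u=\frac{160}{d^2}\sum_{w\notin N[u]}\varepsilon_w\,|N[w]\cap N[u]|\le160.$$
It suffices to show that $\exp(bL_u-bG_u-sD_u)$ has average at most $1$ over $u\in W$.

Define
$$\bar\delta_w=\frac1d\sum_{v\in N[w]}\delta_v,\qquad p_w=\frac1{d^2}\sum_{v\in N[w]}|N[v]\setminus N[w]|.$$
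Double counting gives $\sum G_u=160\sum\varepsilon_wp_w$. Cauchy–Schwarz and (T1) give $\sum\bar\delta_w^2\le\sum D_u$.

By (T1) and (T2), the vertices $v\in N[w]$ with $|N[v]\cap N[w]|>0.95d$ are pairwise adjacent, so there are at most $(1-\varepsilon_w)d$ of them. Every other $v\in N[w]$ satisfies $\delta_v+|N[v]\setminus N[w]|/d\ge1/20$. Hence
$$\varepsilon_w\le\delta_w+20\bar\delta_w+20p_w .$$
Writing $\varepsilon_w^2=2\varepsilon_w^2-\varepsilon_w^2$, we deduce
$$\begin{aligned}\varepsilon_w(\varepsilon_w+160\delta_w)&\le40\varepsilon_wp_w+2\varepsilon_w(81\delta_w+20\bar\delta_w)-\varepsilon_w^2\\&\le40\varepsilon_wp_w+13122\,\delta_w^2+800\,\bar\delta_w^2.\end{aligned}$$
Multiply by $1-\delta_w$ and sum over $w$:
$$\sum L_u\le\tfrac14\sum G_u+14000\sum D_u.$$
The required bound on the average now follows from $e^{x-x'}\le1+2x-x'/2$, valid for $x,x'\in[0,1]$. ∎

We now bound a weighted sum of cover numbers of all orders at once.

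**Lemma 8.** Fix $0<\kappa\le1/10$ and $0<\varepsilon\le\kappa/6$, and put $\beta=1+3\varepsilon$ and $\gamma=\beta/d$. Let $d$ be large in terms of $\kappa$ and $\varepsilon$. If $F$ is tame and $\varepsilon_w\ge\varepsilon$ for all $w\in W$, then for every $m\in\mathbb Z$,
$$\sum_{j\ge0}\gamma^jc_{m+j}(F[W])\le\Big(\frac d\lambda\Big)^m\exp\Big(\frac{|W|}d+5\kappa^2-10^{-6}\kappa\Delta(W)\Big).$$

*Proof.* Since $\gamma\le\lambda/d$, the case $m<0$ follows from $m=0$. So assume $m\ge0$. Put $\nu=|W|/d$ and $g=10^{-6}\kappa\Delta(W)$, so that $10^{-6}\kappa\varepsilon^2\nu\le g\le\nu/5$.

List the values $y_v$ as $y_1\ge y_2\ge\cdots$, padded with zeros, and let $z=\sum_{l>m}y_l$. By AM–GM and $j^j\ge2^{j-1}j!$,
$$\sum_{j\ge0}\beta^jy_{m+1}\cdots y_{m+j}\le1+\sum_{j\ge1}(\beta z/j)^j\le2e^{\beta z/2}-1.$$
For $s\ge0$ we have $\ln(2e^s-1)\le2(1-\kappa)s+4\kappa^2$. Indeed, for $s\le1$ the left side equals $2s+\ln(1-(1-e^{-s})^2)\le2s-s^2/4$, and for $s\ge1$ it is at most $s+\ln2\le1.8s$.

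The displayed sum is therefore at most $\exp(z-\kappa z/2+4\kappa^2)$. Applying (2) to the first $m$ factors gives
$$\sum_j\gamma^jA_{m+j}\le(d/e)^m\exp(\nu+4\kappa^2-\kappa D/2).$$
By Lemma 7,
$$\sum_j\gamma^ja_{m+j}\le(d/e)^mB,\qquad\text{where }B=e^{\nu+4\kappa^2-5g}\ge1. \tag{4}$$

It remains to round. There are at most $(\nu d)^i/i!$ independent $i$-sets, and $\gamma^{i-m}\le(d/e)^m(e/d)^i$ for $i\ge m$. By (4), and (3) with $L=3\nu$, the sum in the lemma is at most
$$(d/e)^m\big(3\nu B+e^{(e-3)\nu}\big)\le(d/e)^m(3\nu+1)B.$$
There is $\nu_0=\nu_0(\kappa,\varepsilon)$ such that $3\nu+1\le e^{4g}$ whenever $\nu\ge\nu_0$. This settles the case $\nu\ge\nu_0$.

For $\nu<\nu_0$, choose $i_0$ and then $\eta$ with
$$\sum_{i>i_0}\frac{(e\nu_0)^i}{i!}\le\frac{\kappa^2}2,\qquad \eta\sum_{i=0}^{i_0}e^i\le\frac{\kappa^2}2.$$
Use Lemma 6 for $i\le i_0$, and the trivial count for $i>i_0$. The sum is then at most $(d/e)^m(B+\kappa^2)\le(d/e)^mBe^{\kappa^2}$. ∎

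## 4. Covering partial transversals

Let $Q_1,\dots,Q_a$ be disjoint sets. Let $\Omega$ be the family of *transversals*, that is, sets consisting of one element from each $Q_l$. A *partial transversal* is a subset of a transversal. The bound in the next lemma does not depend on $a$.

**Lemma 9.** Let $q$ be a prime with $|Q_l|\ge q+1$ for all $l$, and let $0\le j\le a$. There is a random family $\mathcal S_j\subseteq\Omega$ with the following properties.

- For every outcome, each partial transversal of size $a-j$ lies in a member of $\mathcal S_j$.
- $\Pr(x\in\mathcal S_j)$ is the same for all $x\in\Omega$, and is at most $\min\{2q^{-j},(q-1)^{-j}\}$.

*Proof.* Take $\mathcal S_0=\Omega$, and let $j\ge1$. Assign to each $v\in Q_l$ a nonzero vector $\mathbf v\in\mathbb F_q^2$, so that within each $Q_l$ all $q+1$ one-dimensional subspaces are represented. Choose independent uniformly random linear maps $\varphi_l:\mathbb F_q^2\to\mathbb F_q^{a+j-1}$, and put $f(v)=\varphi_l(\mathbf v)$ for $v\in Q_l$.

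Let $\mathcal S_j$ consist of the transversals $x$ whose $a$ vectors $f(v)$, $v\in x$, are linearly dependent. For fixed $x$ these are independent uniform random vectors, so
$$\Pr(x\in\mathcal S_j)\le\frac{q^a-1}{q-1}\,q^{-(a+j-1)}\le\frac{q^{1-j}}{q-1}.$$
This gives the second property.

Let $T$ be a partial transversal of size $a-j$. Put $L_l=\langle\mathbf v\rangle$ if $T\cap Q_l=\{v\}$, and $L_l=\mathbb F_q^2$ if $T$ misses $Q_l$. The space $\bigoplus L_l$ has dimension $a+j$, so it contains a nonzero $(z_l)$ with $\sum\varphi_l(z_l)=0$. From each missed $Q_l$ choose $v$ with $z_l\in\langle\mathbf v\rangle$. This extends $T$ to a member of $\mathcal S_j$. ∎

## 5. Proof of Theorem 1

Let $d$ exceed a sufficiently large absolute constant, and let $F$ be a smallest counterexample to $\mathsf S(d,1)$. By Lemma 4, $F$ is tame. Write $V=V(F)$ and $\Delta=\Delta(V)$.

### 5.1 Setup

We will choose $\varepsilon\in(0,10^{-3}]$ from a fixed finite set, so we may assume that $d$ is large in terms of $\varepsilon$. Put $\beta=1+3\varepsilon$ and $\gamma=\beta/d$.

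Let $Q_1,\dots,Q_a$ be the maximal cliques of order greater than $(1-\varepsilon)d$. They are disjoint by (T4), and the remaining vertices form the set $R=\{w:\varepsilon_w\ge\varepsilon\}$. By (2) and the definition of $\Delta$,
$$|\Omega|\le\Phi(n-|R|,a)\,e^{-\Delta(V\setminus R)/2},\qquad |R|\le d\Delta/\varepsilon^2. \tag{5}$$

By the prime number theorem there is a prime $q$ with $d/\beta+1\le q\le(1-\varepsilon)d-1$. So Lemma 9 applies, with $\Pr(x\in\mathcal S_j)\le\gamma^j$.

For a partial transversal $Y$, a set $W\subseteq R$ and $m\in\mathbb Z$, let $\mathcal U_j(Y,W,m)$ be the family of independent sets $T\subseteq Y\cup W$ with
$$|Y\setminus T|\le j,\qquad |T\cap W|=m+j.$$
Put
$$\Psi(Y,W,m)=\sum_{j\ge0}\gamma^j\,c\big(\mathcal U_j(Y,W,m)\big).$$
An independent $t$-set that misses exactly $j$ of the cliques $Q_l$ belongs to $\mathcal U_j(x,R,t-a)$ for some $x\in\mathcal S_j$. Taking expectations gives
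$$c_t(F)\le\sum_{x\in\Omega}\Psi(x,R,t-a). \tag{6}$$

For $w\in R$ put
$$\sigma_{wl}=1.01\,\frac{|N(w)\cap Q_l|}{|Q_l|},\qquad \pi_w=\prod_l(1-\sigma_{wl}).$$
We claim that
$$\pi_w\ge1/25,\qquad 1-\pi_w\le21\varepsilon_w. \tag{7}$$
By (T3), $\sigma_{wl}\le0.91$. Also
$$\sum_l\sigma_{wl}\le1.02\,|N(w)\setminus R|/d\le1.02.$$
The first bound in (7) follows from $1-s\ge e^{-3s}$ on $[0,0.91]$. The second is trivial if $\varepsilon_w\ge1/20$. Otherwise a largest clique through $w$ lies in $R$ by (T4), so $|N(w)\setminus R|\le\varepsilon_wd$ by (T1), and the bound follows.

### 5.2 The case $\Delta\ge10^{-10}$

Put $\kappa=10^{-19}$ and $\theta=10^{-8}\kappa$, and define
$$\Gamma(\varepsilon)=\frac\varepsilon d\sum_{w:\ \varepsilon_w\ge\varepsilon}\varepsilon_w.$$
Summing a geometric series gives $\sum_k\Gamma(2^{-k})\le2\Delta$. Fix in advance $\lceil126/\theta\rceil$ powers of $1/2$ below $\kappa/6$. One of them satisfies $63\Gamma(\varepsilon)\le\theta\Delta$, and we use this $\varepsilon$.

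Fix $x\in\Omega$. For $w\in R$, put $r_w=\beta$ if $w\in N(x)$, and $r_w=1-100\theta\varepsilon_w^2$ otherwise.

**Claim.** For all $Y\subseteq x$, $W\subseteq R$ and $m\in\mathbb Z$,
$$\Psi(Y,W,m)\le(d/\lambda)^m\exp\Big(5\kappa^2+\frac1d\sum_{w\in W}r_w\Big).$$

*Proof.* Induct on $|Y|+|W|$.

If $Y$ contains an edge $uv$, every independent set omits $u$ or $v$. Hence
$$\Psi(Y,W,m)\le\gamma\Psi(Y-u,W,m+1)+\gamma\Psi(Y-v,W,m+1).$$
The claim follows because $2\beta/\lambda\le1$.

Suppose next that some $u\in Y$ is adjacent to some $w\in W$. If $T\in\mathcal U_j(Y,W,m)$ contains $w$, then $T-w\in\mathcal U_{j-1}(Y-u,W-w,m)$. From an independent set containing $T-w$ we obtain one containing $T$ by deleting $N(w)$ and adding $w$. Hence
$$\Psi(Y,W,m)\le\Psi(Y,W-w,m)+\gamma\Psi(Y-u,W-w,m).$$
The claim follows because $1+\gamma\le e^{\gamma}=e^{r_w/d}$.

Otherwise $Y$ can be added to every independent subset of $W$. Then $\Psi(Y,W,m)\le\sum_j\gamma^jc_{m+j}(F[W])$, and Lemma 8 applies. ∎

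Now let $x$ be uniform in $\Omega$. For any weights $0\le h_w\le0.01/d$,
$$\mathbb E_x\exp\Big(-\sum_{w\in R\setminus N(x)}h_w\Big)\le\exp\Big(-\sum_{w\in R}h_w\pi_w\Big). \tag{8}$$
To see this, condition on all vertices of $x$ except the vertex $u\in Q_a$. Let $Z$ be the set of vertices of $R$ adjacent to none of them. The weight $h(Z\cap N(u))$ is at most $0.01$, and $e^s\le1+1.01s$ on $[0,0.01]$. Therefore
$$\mathbb E_u\,e^{-h(Z)+h(Z\cap N(u))}\le\exp\Big(-\sum_{w\in Z}h_w(1-\sigma_{wa})\Big),$$
and (8) follows by induction on $a$.

Apply (8) with $h_w=(3\varepsilon+100\theta\varepsilon_w^2)/d$, and then use (7):
$$\mathbb E_x\exp\Big(\frac1d\sum_{w\in R}r_w\Big)\le\exp\Big(\frac{|R|}d+63\Gamma(\varepsilon)-4\theta\Delta(R)\Big).$$
Combine this with the Claim, (5), (6) and $e^{1/d}\le(1+1/d)e^{1/d^2}$. We obtain
$$\ln\frac{c_t(F)}{\Phi(n,t)}\le5\kappa^2+63\Gamma(\varepsilon)+\frac{\Delta}{\varepsilon^2d}-4\theta\Delta.$$
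For large $d$, each of the first three terms is at most $\theta\Delta$. So $c_t(F)<\Phi(n,t)$, a contradiction.

### 5.3 The case $\Delta<10^{-10}$

Take $\varepsilon=10^{-3}$, and put $m=t-a$ and $\rho=\gamma|R|$. By (5), $|R|\le10^{-4}d$ and $\rho<2\cdot10^{-4}$.

The independent subsets of a transversal $x$ that omit at most $j$ of its vertices can be covered by $2^j$ independent sets. This follows by repeatedly branching on which end of an edge is omitted. Treating each choice of $T\cap R$ separately gives
$$c\big(\mathcal U_j(x,R,m)\big)\le2^j\binom{|R|}{m+j}. \tag{9}$$
Thus $\Psi(x,R,m)\le|R|^me^{2\rho}$ if $m\ge1$, and $\Psi(x,R,m)\le(2\gamma)^{-m}e^{2\rho}$ if $m\le-1$. Both bounds are less than $(d/\lambda)^m$, so (5) and (6) would give $c_t(F)<\Phi(n,t)$. Hence $a=t$.

By (9) and Lemma 9, the independent $t$-sets with at least two vertices in $R$ can be covered by at most
$$|\Omega|\sum_{j\ge2}\frac{(2\rho)^j}{j!}\le3\rho^2|\Omega|$$
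sets. For the other $t$-sets, take independent copies $\mathcal S^w$ of $\mathcal S_1$, one for each $w\in R$. Put $p=\Pr(x\in\mathcal S^w)\le\gamma$. For each $x\in\Omega$, select sets as follows.

- *Suppose $x$ is independent.* Select $(x\setminus N(w))+w$ for each $w$ with $x\in\mathcal S^w$. Select $x$ itself if none of these sets contains it. The expected number selected is at most
$$p|R|+(1-p)^{|R\setminus N(x)|}\le1+\gamma|R\cap N(x)|+\rho^2.$$
- *Suppose $x$ contains an edge $uv$.* For each $w$ with $x\in\mathcal S^w$, select those of $x-u+w$ and $x-v+w$ that are independent. The expected number selected is at most $2\rho<1$.

These sets cover every independent $t$-set with at most one vertex in $R$. By (7), $\Pr_x(w\in N(x))\le1-\pi_w\le0.96$. Therefore
$$c_t(F)\le|\Omega|\,(1+0.96\rho+4\rho^2).$$

If $R\ne\emptyset$, this is less than $|\Omega|(1+|R|/d)$, which is at most $\Phi(n,t)$ by (5).

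If $R=\emptyset$, it is at most $\Phi(n,t)e^{-\Delta/2}$. This forces $\Delta=0$, and by (T1), $F$ consists of $t$ disjoint copies of $K_d$.

In neither case is $F$ a counterexample. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Fix $d$. By Lemma 4, it suffices to bound $c_t(F)/\Phi(n,t)$ over tame graphs by a constant depending only on $d$.

If $d=1$, then $F$ is edgeless and the ratio is at most $1$. If $d=2$, the edges of $F$ form a matching, say of size $k$. Then $c_t(F)\le2^k$, and $c_t(F)=0$ unless $t\le n-k$. For such $t$ we have $\Phi(n,t)\ge(4/3)^n(9/8)^k\ge2^k$.

Let $d\ge3$. Let $Q_1,\dots,Q_a$ be the cliques of order $d$, which are components by (T1). Let $R$ be the set of remaining vertices, so $\Delta(R)\ge|R|/d^3$.

Run the greedy process on $F[R]$. Apply (2) to the $i$ largest values $X_v$, and the inequality $1\le\Phi(X_v,0)e^{-y_v/2}$ to the others. This gives $A_i\le\Phi(|R|,i)e^{-D/2}$. By Lemma 7, and (3) with $L=|R|$, for every $i\ge0$,
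$$c_i(F[R])\le|R|\,e^{-|R|/(2\cdot10^5d^3)}\,\Phi(|R|,i)+1\le K'\,\Phi(|R|,i).$$
Here $K'$ depends only on $d$, and we used $\Phi(|R|,i)\ge1$.

By Bertrand's postulate there is a prime $q$ with $d/2\le q<d$. Then $d/(\lambda q)\le8/9$, and Lemma 9 gives
$$c_t(F)\le\sum_{j\ge0}2q^{-j}d^a\,K'\,\Phi(|R|,t-a+j)\le18K'\,\Phi(n,t).\qquad∎$$

## 7. Proof of Theorem 3

Throughout this section, the variables $\xi$ are independent exponential random variables of mean $1$. For a nonnegative vector $x$, put $x_T=\prod_{i\in T}x_i$ and
$$M(x)=\mathbb E\max_{|T|=5}x_T\,\xi_T.$$

### 7.1 Rounding by exponential clocks

**Lemma 10.** For each $T\in\mathcal U$, let $w_T$ be a nonnegative weighting of the independent sets containing $T$, with total at least $1$. Put $m(I)=\mathbb E\max_Tw_T(I)\xi_T$. There is a random cover $\mathcal C$ of $\mathcal U$ such that, for every $I$:

(a) $\Pr(I\in\mathcal C)\le m(I)$;

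(b) if $w_T(I)\le b<1$ for all $T$, then $\Pr(I\in\mathcal C)\le1-e^{-m(I)/(1-b)}$.

*Proof.* Decrease the weights so that each total equals $1$. Give each $I$ an independent mean-one exponential clock $Z_I$. Let $T$ pick the set $I$ minimizing $Z_I/w_T(I)$, and let $\mathcal C$ be the family of picked sets.

Fix $I$, and write $w_T=w_T(I)$, ignoring zero weights. Given $Z_I=s$, the set $T$ picks $I$ with probability $e^{s-s/w_T}$. These events are increasing in the other clocks, so Harris's inequality gives
$$\Pr(I\in\mathcal C)\le\int_0^\infty e^{-s}\Big(1-\prod_T(1-e^{s-s/w_T})\Big)ds. \tag{10}$$
For $r,p_T\in[0,1]$ we have $r\big(1-\prod(1-p_T)\big)\le1-\prod(1-rp_T)$, because the right side is concave in $r$. So (10) is at most
$$\int_0^\infty\Big(1-\prod_T(1-e^{-s/w_T})\Big)ds=m(I).$$
For (b), the right side of (10) equals $1-\mathbb Ee^{-Y}$, where $Y=\max_Tw_T\xi_T/(1-w_T)$. Now apply Jensen's inequality. ∎

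### 7.2 Maximizing $M$

**Lemma 11.** If $x$ has at least seven coordinates, all positive, then replacing its two smallest coordinates by their sum does not decrease $M$.

*Proof.* Let these coordinates be $u\ge v$, with sum $\sigma$. Let $J$ index the other coordinates, so $|J|\ge5$.

Each triple in $J$ lies in at least two $4$-subsets of $J$, and each $4$-set contains four triples. By Hall's theorem, we can assign each triple $A$ to a $4$-set $S\supset A$, using each $S$ at most twice. For such a pair, $uv\,x_A\le v\,x_S$. Hence
$$M(x)\le\mathbb E\max\Big(\max_{T\in\binom J5}x_T\xi_T,\ \max_{S\in\binom J4}x_SY_S\Big),$$
where the $Y_S$ are independent copies of $\max(u\xi_1,v\xi_2,v\xi_3,v\xi_4)$.

The right side is convex in $(u,v)$, and at $(\sigma,0)$ it equals $M$ of the merged vector. It therefore suffices to show that, at $(\sigma/2,\sigma/2)$, replacing the $Y_S$ one at a time by $\sigma\xi$ does not decrease it. After rescaling, we need
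$$\mathbb E\max(Z,2\xi)\ge\mathbb E\max(Z,\xi_1,\dots,\xi_4). \tag{11}$$
Here $Z$ is a maximum of independent terms, one of which is $r\xi_0$ with $r\ge1$. That term comes from a $5$-subset of $J$ containing $S$.

The function $g(s)=\Pr(Z\le s)/(1-e^{-s})$ is nondecreasing, since $(1-e^{-s/r})/(1-e^{-s})$ is. The difference between the two sides of (11) is
$$\int_0^\infty g(s)(1-e^{-s})\big[(1-e^{-s})^4-(1-e^{-s/2})\big]ds.$$
With $z=e^{-s/2}$, the bracket has the sign of the concave function $3\ln(1-z)+4\ln(1+z)$. So it is negative before some point $s_0$ and positive afterwards. The integral is therefore at least
$$g(s_0)\big(\mathbb E\max(\xi_0,2\xi)-\mathbb E\max(\xi_0,\dots,\xi_4)\big)=g(s_0)\Big(\frac73-\frac{137}{60}\Big)\ge0.\qquad∎$$

For six positive coordinates, inclusion–exclusion gives
$$M(x)=\Big(\prod_ix_i\Big)\mathbb E\max_i\frac{\xi_i}{x_i}=\Big(\prod_ix_i\Big)\sum_{\emptyset\ne S\subseteq[6]}\frac{(-1)^{|S|+1}}{\sum_{i\in S}x_i}. \tag{12}$$
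For $n\ge6$, let $M_n$ be the value of $M$ at the integer $6$-vector with sum $n$ whose coordinates differ by at most $1$. Write $P=P(n,5)$.

**Lemma 12.** Every positive integer $6$-vector $x$ with sum $n$ satisfies $M(x)\le\max(M_n,P)$, and $M(x)<P$ if $M_n<P$. Moreover,
$$M_n\le\Big(\frac n5\Big)^5\Big(1-0.0153\,\frac{P(n,6)}{(n/6)^6}\Big). \tag{13}$$

*Proof.* Fix $x_3,\dots,x_6$ and $\sigma=x_1+x_2$, and put $p=x_1x_2$. Conditionally on $A=\max_{i\ge3}\xi_i/x_i$, direct integration gives
$$p\,\mathbb E\max\Big(A,\frac{\xi_1}{x_1},\frac{\xi_2}{x_2}\Big)=pA+e^{-\sigma A}\Big(x_1e^{Ax_1}+x_2e^{Ax_2}-\frac p\sigma\Big).$$
Expanded about $x_1=x_2$, the sum $x_1e^{Ax_1}+x_2e^{Ax_2}$ is a power series in $\sigma^2/4-p$ with nonnegative coefficients. Hence $M$ is convex in $p$.

At $p=0$, the value of $M$ is a product of five numbers with sum $n$. It is thus at most $B$, where $B=P$ for integer vectors and $B=(n/5)^5$ for real vectors. Consequently, if $x'$ is obtained from $x$ by repeatedly moving two coordinates closer together, then
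$$B-M(x)\ge\frac{\prod x_i}{\prod x_i'}\,\big(B-M(x')\big).$$
Balancing over the integers proves the first two assertions.

Balancing over the reals reaches $(n/6,\dots,n/6)$ in at most five moves, and there $M=\frac{49}{20}(n/6)^5$. Since $1-\frac{49}{20}(5/6)^5>0.0153$, this proves (13). ∎

**Lemma 13.** If $n\ge16$ and $n\notin\{17,18,23,24\}$, then $M_n<P$.

*Proof.* Write $n=k\ell+r$ with $0\le r<k$. Linear interpolation of the logarithm gives
$$P(n,k)\ge(n/k)^k\exp\Big(-\frac{r(k-r)}{2k\ell^2}\Big).$$
So $P(n,6)\ge0.96(n/6)^6$ for $n\ge30$, and substitution verifies this for $25\le n\le29$. By (13), $M_n\le0.9854(n/5)^5$ for $n\ge25$.

This is less than $P$ for $n\ge35$ by the displayed estimate, and for $n=25,26,29,30,\dots,34$ by substitution. The case $n=20$ is immediate from (13). For the remaining values, (12) gives:

| $n$ | 16 | 17 | 18 | 19 | 21 | 22 | 23 | 24 | 27 | 28 |
|---|---|---|---|---|---|---|---|---|---|---|
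| $\lceil M_n\rceil$ | 317 | 438 | 596 | 766 | 1251 | 1588 | 2003 | 2509 | 4445 | 5348 |
| $P$ | 324 | 432 | 576 | 768 | 1280 | 1600 | 2000 | 2500 | 4500 | 5400 |

This proves the lemma. ∎

### 7.3 Completing the proof

Let $F$ be the complement of a smallest counterexample to Theorem 3. Clearly $n\ge6$. Put $d=\lfloor(n-1)/5\rfloor$.

We first prove (T1). Suppose $|N[v]|\ge d+1$, and let $F'$ be the disjoint union of $F-N[v]$ and $K_d$. Then $|F'|\le n-1$ and $c_5(F')\ge d\,c_4(F-N[v])$. By (1) and minimality,
$$c_5(F)\le(1+1/d)P(n-1,5)=P.$$
Equality forces $|N(v)|=d$, and forces both $F-v$ and $F'$ to be disjoint unions of five cliques with orders in $\{d,d+1\}$. As in Lemma 4, $F$ is then the complement of $T_{n,5}$, a contradiction. So (T1) holds.

If $n\le10$, then $F$ is edgeless and $c_5(F)=1<P$. If $11\le n\le15$, its edges form a matching and $c_5(F)\le2^{\lfloor n/2\rfloor}<P$. So $n\ge16$.

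Run the greedy process on $F$, and put $p_I=\Pr(\mathbf I=I)$. Since $X_v\le d$ and $n>5d$, the vector $X$ always has at least six positive coordinates. By Lemma 5(a), we may apply Lemma 10 with $w_T(I)=\mathbb E[X_T\mathbf 1_{\mathbf I=I}]$. Convexity of the maximum gives
$$m(I)\le\mathbb E\big[M(X)\mathbf 1_{\mathbf I=I}\big],\qquad\text{and hence}\qquad c_5(F)\le\mathbb EM(X).$$
By Lemmas 11–13, this is less than $P$ unless $n\in\{17,18,23,24\}$.

For these four values we show that $\Pr(I\in\mathcal C)<Pp_I$ for every maximal independent set $I$. Summing over $I$ then gives $c_5(F)<P$.

Generate the greedy process from a uniformly random ordering of the vertices. Assign each vertex outside $I$ to one of its neighbours in $I$, which partitions $V(F)$ into $|I|$ classes. If every vertex of $I$ comes first in its class, then $\mathbf I=I$. Hence $p_I\ge1/\Pi$, where $\Pi$ is the largest product of positive integers with sum $n$.

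Put
$$y=Pp_I,\qquad y_0=P/\Pi,\qquad \alpha=d^5/P,\qquad \mu=\lceil M_n\rceil/P.$$
Then $y\ge y_0$ and $\alpha<2/3$. Also $w_T(I)\le\alpha y$ and $m(I)\le\mu y$. If $y>1$ there is nothing to prove. Otherwise Lemma 10(b) gives
$$\Pr(I\in\mathcal C)\le1-\exp\Big(-\frac{\mu y}{1-\alpha y}\Big).$$
This is less than $y$ when $y=1$. When $y<1$, it is less than $y$ exactly if
$$\mu<(1-\alpha y)\frac{-\ln(1-y)}y=1+\sum_{k\ge1}\Big(\frac1{k+1}-\frac\alpha k\Big)y^k.$$
The coefficients with $k\ge2$ are positive. So it suffices to check $\mu<h(y)$, where $h$ is the series truncated after $k=3$. The function $(h(y)-1)/y$ is increasing, so $h(y)\ge h(y_0)$ whenever $h(y_0)>1$. The following values finish the check.

| $n$ | $d^5$ | $\Pi$ | $\mu$ is less than | $h(y_0)$ exceeds |
|---|---|---|---|---|
| 17 | 243 | 486 | 1.014 | 1.02 |
| 18 | 243 | 729 | 1.035 | 1.19 |
| 23 | 1024 | 4374 | 1.002 | 1.01 |
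| 24 | 1024 | 6561 | 1.004 | 1.05 |

Thus $c_5(F)<P$ in every case, a contradiction. This proves Theorem 3. ∎
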